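\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spe}{\rightsquigarrow}
\newcommand{\w}{\mathbf w}

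\title{Word maps are dominant on polynomial endomorphisms\\ and on Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autissier, Furter and Yasinsky proved that $r$-th iterates are dense among
polynomials in one variable over an infinite field. We extend their theorem to
endomorphisms of $\A^n$ for every $n$, and we determine exactly which systems of
positive words are dominant. We replace their degree bound $\deg Q+r$ by optimal
bounds that do not depend on $r$. We then allow inverses and prove that every
non-trivial word map on the Cremona group $\Bir(\PP^n)$, $n\ge2$, is dominant in
the Zariski and Euclidean topologies. For $n=2$ this answers the question of
Bandman--Garion--Kunyavski\u{\i} and Gordeev--Kunyavski\u{\i}--Plotkin that
motivated the one-variable theorem. The same holds for the polynomial
automorphisms of the plane with Jacobian one.
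\end{abstract}

\section{Introduction}

Throughout, $k$ is an infinite field. Products of maps are compositions, so
$fg=f\circ g$ and $P^r$ is the $r$-th iterate of the map $P$. Let $F_N$ be the free group
on $z_1,\dots,z_N$. Words $w_1,\dots,w_s\in F_N$ define, for every group $G$, the
\emph{word map}
\[
 \w\colon G^N\to G^s,\qquad f=(f_1,\dots,f_N)\mapsto (w_1(f),\dots,w_s(f)).
\]
If the words are \emph{positive} (contain no inverses), then $G$ may be any
monoid. A map is \emph{dominant} if its image is dense.

\subsection*{Topologies}
Let $\E=\End(\A^n_k)$, and let $\E_{\le d}$ be the finite-dimensional space of
endomorphisms of degree at most $d$. A subset of $\E^s$ is \emph{Zariski closed}
if its intersection with every $\E_{\le d}^s$ is Zariski closed. If $k$ carries a
non-trivial absolute value, the \emph{Euclidean} topology is defined in the same
way. These are the ind-topologies used in \cite{AFY}. Tuples of automorphisms are
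topologised through the embedding $g\mapsto(g,g^{-1})$.

Let $\Cr_n(k)=\Bir(\PP^n_k)=\Bir(\A^n_k)$. A \emph{morphism} from a $k$-variety
$A$ to $\Cr_n$ is a birational self-map of $A\times\PP^n$ over $A$ that is an
isomorphism between two open sets, both surjecting onto $A$. A subset of
$\Cr_n(k)^s$ is \emph{Zariski closed} if its preimage under every $s$-tuple of
morphisms $A\to\Cr_n$ is closed in $A(k)$. For $s=1$ this is the usual topology of
Demazure and Serre; see \cite{BF,BZ}. If $k$ is a local field, $\Cr_n(k)$ also has
a \emph{Euclidean} topology. It makes $\Cr_n(k)$ a Hausdorff topological group
\cite[Theorem 3]{BF}, and morphisms are continuous for it \cite[\S2.4]{BZ}. On
$\Cr_n(k)^s$ we then use the product topology.

Unless a topology is specified, each statement below is asserted for the Zariski
topology, and also for the Euclidean topology whenever the latter is defined.

\subsection*{Previous results}
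Borel \cite{Bo} proved that every non-trivial word is dominant on a connected
semisimple algebraic group. Whether this holds for the plane Cremona group was
asked in \cite[Problem 7.11]{BGK} and \cite[Question 3.11]{GKP}.

Motivated by this question, Autissier, Furter and Yasinsky \cite{AFY} proved that
every non-empty positive word is dominant on $\End(\A^1_k)=k[x]$. More precisely,
they showed that a polynomial of degree at most $m$, where $m\ge1$, is a limit of
$r$-th iterates of polynomials of degree at most $m+r$.

For Cremona groups, Blanc \cite{Bl} (for $n=2$, $k$ algebraically closed) and
Blanc--Zimmermann \cite{BZ} proved topological simplicity. This controls the
subgroup \emph{generated} by the values of a word, but not the set of values. The
argument of \cite{BZ} also shows that a map tangent to the identity at a fixed
point is a limit of commutators. To my knowledge these are the best previous
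results, and the question of \cite{BGK,GKP} was open even for the word $z^2$.

\subsection*{New results}
The main theorem of \cite{AFY} is the case $n=s=1$ of the following.

\begin{mainthm}\label{A}
Let $n\ge1$ and let $w_1,\dots,w_s$ be non-empty positive words. The map
$\w\colon\End(\A^n_k)^N\to\End(\A^n_k)^s$ is dominant if and only if no $w_i$ is a
suffix of a $w_j$ with $j\ne i$. In particular, $r$-th iterates are dense in
$\End(\A^n_k)$ for all $n,r\ge1$.
\end{mainthm}

Here $w_i$ is a suffix of $w_j$ if $w_j=uw_i$ for a positive word $u$, possibly
empty. The next theorem improves the bound $m+r$, and is new already for $n=1$.

\begin{mainthm}\label{B}
Let $n\ge1$, $r\ge2$ and $m\ge1$.
\begin{enumerate}
\item For every $Q\in\E_{\le m}$ there is an endomorphism $P$ of degree at most
$m+2$, with coefficients in $k[\eps,\eps^{-1}]$, such that $P^r$ has coefficients
in $k[\eps]$ and equals $Q$ at $\eps=0$.
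\item Let $m\ge2$, and let $d$ be the least integer such that the closure of
$\{P^r:P\in\E_{\le d}\}$ contains $\E_{\le m}$. In the Zariski topology,
$d=m+1$. In the Euclidean topology, $d\in\{m+1,m+2\}$, and $d=m+1$ if $k$ is
algebraically closed.
\item In the Euclidean topology, $d=m+2$ for $k=\RR$ and $(n,r,m)=(1,2,3)$.
\end{enumerate}
\end{mainthm}

Our third theorem answers the question of \cite{BGK,GKP} affirmatively, in every
dimension $n\ge2$.

\begin{mainthm}\label{C}
Let $n\ge2$. Every word $w\in F_N\setminus\{1\}$ defines a dominant map
$\Cr_n(k)^N\to\Cr_n(k)$.

More generally, let $w_1,\dots,w_s\in F_N$ generate the subgroup $H$. The closure
of the image of $\w\colon\Cr_n(k)^N\to\Cr_n(k)^s$ is
\[
 \{(\varphi(w_1),\dots,\varphi(w_s)) : \varphi\colon H\to\Cr_n(k)
 \text{ a homomorphism}\}.
\]
The map $\w$ is dominant if and only if $w_1,\dots,w_s$ is a free basis of $H$.
\end{mainthm}

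For example, any three Cremona transformations are simultaneously limits of $f^2$,
$g^2$ and $fg$. For dimension reasons this has no analogue in algebraic groups.
The hypothesis $n\ge2$ is needed: squares are not Euclidean dense in
$\Cr_1(\RR)=\PGL_2(\RR)$.

Finally we consider polynomial automorphisms. Write $\Jac$ for the Jacobian
determinant and $\SAut(\A^n_k)$ for the group of automorphisms with Jacobian $1$.
Call $g\in\Aut(\A^n_k)$ \emph{fibred} if there are a non-constant
$h\in k[x_1,\dots,x_n]$ and an automorphism $g_t$ of $\A^n$ over $k[t]$ with
\[
 g_0=\id,\qquad g_1=g,\qquad h\circ g_t=h .
\]
Let $S_n$ be the group generated by the fibred automorphisms. Let $\Gamma_n$ be
the group generated by $S_n$ and the maps
$\delta_\lambda=(\lambda x_1,x_2,\dots,x_n)$, $\lambda\in k^*$. By
Lemma~\ref{examples},
\[
 S_2=\SAut(\A^2_k),\qquad \Gamma_2=\Aut(\A^2_k),
\]
and for $n\ge 2$ the group $\Gamma_n$ contains all tame automorphisms and all
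automorphisms that fix a coordinate. The latter include Nagata's automorphism,
and $g\times\id$ for every $g\in\Aut(\A^{n-1}_k)$.

\begin{mainthm}\label{D}
Let $n\ge2$.
\begin{enumerate}
\item If $w_1,\dots,w_s$ is a free basis of a subgroup of $F_N$, then
$\w\colon S_n^N\to S_n^s$ is dominant. In particular, every non-trivial word is
dominant on $\SAut(\A^2_k)$.
\item If $k$ is algebraically closed, every word $w\notin[F_N,F_N]$ is dominant on
$\Gamma_n$, and in particular on $\Aut(\A^2_k)$.
\end{enumerate}
\end{mainthm}

The condition on $w$ in (2) is necessary, because commutators have Jacobian $1$.
For $n\ge3$ we do not prove dominance on the whole of $\SAut(\A^n_k)$. It would
follow from the density of the normal subgroup $S_n$.

\subsection*{Method and credits}
We work over $k(\eps)$. We construct maps that send finitely many $\eps$-adic
polydiscs to one another, with independently prescribed reductions modulo $\eps$.
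The idea of sending the unit disc around a cycle of other discs is that of
\cite{AFY}. Linearising a birational map by rescaling at a point is the
deformation used in \cite{Bl,BZ}. Section~\ref{sec:cocycle} combines M.~Hall's
theorem with the classical wreath product construction of Kaloujnine and Krasner.
Section~\ref{sec:aut} uses two devices familiar from the theory of flexible
varieties \cite{AFKKZ}: interpolation by shears, and replacing time by an
invariant function. The main new ingredients are Proposition~\ref{wreath}, which
needs no knowledge of generators of $\Cr_n(k)$, and Lemma~\ref{repel}.

\section{Specialisation}

Write $x=(x_1,\dots,x_n)$, $\Lambda=k[\eps,\eps^{-1}]$ and $K=k(\eps)$. We define
a relation $f\spe g$, read ``$f$ specialises to $g$'', in three settings.

\emph{Endomorphisms.} For $f\in\End(\A^n_\Lambda)$, it means that $f$ has
coefficients in $k[\eps]$ and equals $g$ at $\eps=0$.

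\emph{Automorphisms.} For $f\in\Aut(\A^n_\Lambda)$, we require in addition that
$f^{-1}$ has coefficients in $k[\eps]$.

\emph{Birational maps.} Let $v$ be the $\eps$-adic valuation of
$K(x)=k(x)(\eps)$. Its valuation ring is $\OO=k[\eps,x]_{(\eps)}$ and its residue
field is $k(x)$. For $f\in\Cr_n(K)$ and $g\in\Cr_n(k)$, we write $f\spe g$ if the
automorphism $f^*$ of $K(x)$ preserves $v$ and induces $g^*$ on $k(x)$.

To check this, it suffices to check that the components of $f$ lie in $\OO$ and
reduce to those of $g$. Indeed, if $\phi\in k[\eps,x]$ is not divisible by $\eps$,
then $f^*\phi$ has residue $\phi(0,g(x))$, which is non-zero because $g$ is
dominant.

In all three settings, $f\spe g$ and $f'\spe g'$ imply $ff'\spe gg'$. In the last
two, $f\spe g$ also implies $f^{-1}\spe g^{-1}$.

\begin{lemma}\label{closure}
In any of the three settings, suppose that $f=(f_1,\dots,f_N)$ satisfies
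$w_j(f)\spe g_j$ for $1\le j\le s$. Then $(g_1,\dots,g_s)$ is in the closure of
the set of points $\w(f|_{\eps=a})$, where $a$ ranges over the elements of $k^*$
at which $f$ can be evaluated.
\end{lemma}

\begin{proof}
In the first two settings, $a\mapsto\w(f)|_{\eps=a}$ is a polynomial map on $k$,
and hence is continuous. Its value is $(g_j)$ at $0$, and $\w(f|_{\eps=a})$ at
$a\neq0$.

An element of $\Cr_n(K)$ is a birational self-map of $\A^1\times\PP^n$ over
$\A^1$. It therefore defines a morphism from a dense open subset of $\A^1$ to
$\Cr_n$. Evaluation at $a$ commutes with any given product or inverse for all but
finitely many $a$. Since $w_j(f)\spe g_j$, the map $w_j(f)$ induces an
automorphism of $\OO$, the local ring at the generic point of $\{\eps=0\}$. So it
is an isomorphism between two open neighbourhoods of that point. Thus $\w(f)$ is a
tuple of morphisms on an open neighbourhood of $0\in\A^1$. Its value is $(g_j)$ at
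$0$, and $\w(f|_{\eps=a})$ at all but finitely many $a$.

In all cases we conclude because $0$ lies in the closure of every cofinite subset
of $k$, in either topology.
\end{proof}

\section{Proof of Theorem \ref{A}}

\emph{Sufficiency.} Fix $Q_1,\dots,Q_s\in\E_{\le m}$ with $m\ge1$. Let $T$ be the
set of proper suffixes of the words $w_j$, including the empty word $\emptyset$.
By hypothesis the $w_j$ are distinct and do not lie in $T$. Choose distinct
elements $a_u\in k$ for $u\in T$, with $a_\emptyset=0$, and put
\[
 c_u(x)=(x_1+a_u/\eps,\,x_2,\dots,x_n).
\]
For each letter $z$ and each $u\in T$, define
\[
 R_{z,u}=\begin{cases}
 c_{zu}c_u^{-1}&\text{if }zu\in T,\\
 Q_jc_u^{-1}&\text{if }zu=w_j,\\
 0&\text{otherwise.}\end{cases}
\]
By the Chinese remainder theorem there are $\pi_u\in k[t]$ with $\pi_u\equiv1$
modulo $(t-a_u)^{m+1}$ and $\pi_u\equiv0$ modulo $(t-a_{u'})^{m+1}$ for $u'\ne u$.
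Set
\[
 P_z(x)=\sum_{u\in T}\pi_u(\eps x_1)\cdot R_{z,u}(x).
\]
Then
\[
 (P_zc_u)(x)=\sum_{u'\in T}\pi_{u'}(a_u+\eps x_1)\cdot(R_{z,u'}c_u)(x).
\]
Modulo $\eps^{m+1}$, the scalar factor is $1$ for $u'=u$ and $0$ otherwise. Each
$R_{z,u'}c_u$ has coefficients in $\eps^{-m}k[\eps]$. Hence $P_zc_u-R_{z,u}c_u$
has coefficients in $\eps k[\eps]$. This gives
\[
 c_{zu}^{-1}P_zc_u\spe\id\quad\text{if }zu\in T,\qquad\qquad
 P_zc_u\spe Q_j\quad\text{if }zu=w_j .
\]
Compose these relations along the successive suffixes of $w_j$. Since
$c_\emptyset=\id$, we get $w_j(P_{z_1},\dots,P_{z_N})\spe Q_j$ for every $j$.
Lemma~\ref{closure} gives dominance.

\medskip
\emph{Necessity.} Suppose $w_j=uw_i$ with $i\ne j$. By the chain rule, the image
of $\w$ lies in
\[
 Z=\{(Q_1,\dots,Q_s):\ \Jac Q_i=0\ \text{ or }\ \Jac Q_i\text{ divides }\Jac Q_j\}.
\]
A point of $\E_{\le d}^s$ lies in $Z$ if and only if the linear map
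\[
 k[x]_{\le nd}\times k\to k[x]_{\le 2nd},\qquad
 (C,c)\mapsto C\cdot\Jac Q_i-c\cdot\Jac Q_j
\]
is not injective. This is expressed by the vanishing of minors, so $Z$ is closed.
Take $Q_j=\id$ and $Q_i=(x_1^2+x_1^3,x_2,\dots,x_n)$. In every characteristic
$\Jac Q_i=2x_1+3x_1^2$ is non-constant, so $Z\neq\E^s$. \qed

\section{Proof of Theorem \ref{B}}

The construction of \cite{AFY} spends one degree on each of the $r-1$ intermediate
discs. We instead place all of these discs near one point, where the map is
strongly expanding and almost linear. In this section $O(\eps^a)$ denotes a
polynomial map with coefficients in $\eps^ak[[\eps]]$, and $D$ denotes the
differential.

\begin{lemma}\label{repel}
Let $Q\in\E$, $r\ge2$, $e\in k^n$, and let $\alpha,\beta\ge1$ be integers. Suppose
that $\Phi\in k[\eps][x]^n$ satisfies
\[
 \Phi(e)\equiv0,\quad D\Phi(e)\equiv\id\pmod\eps,\qquad
 \Phi(\eps^\alpha x)=\eps^{\alpha+r\beta}\bigl(Q(x)+O(\eps)\bigr).
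\]
Then there is $P\in\End(\A^n_\Lambda)$ with $\deg P\le\deg\Phi$ and $P^r\spe Q$.
\end{lemma}

\begin{proof}
Put $y_r=0$ and consider the equations
\[
 \Phi(y_i)=\eps^\beta(y_{i+1}-y_1),\qquad 1\le i\le r-1,
\]
in the unknown vectors $y_1,\dots,y_{r-1}$. Modulo $\eps$, the point
$(e,\dots,e)$ is a solution at which the Jacobian matrix of the system is the
identity. By Hensel's lemma there is a solution with all
$y_i\in e+\eps k[[\eps]]^n$.

Put $T(x)=y_1+\eps^{-\beta}\Phi(x)$, so that $T(y_i)=y_{i+1}$ for $i<r$. We claim
that
\begin{equation}\label{orbit}
 T^i(\eps^\alpha x)=y_i+\eps^{\alpha+(r-i)\beta}\bigl(Q(x)+O(\eps)\bigr),
 \qquad 1\le i\le r.
\end{equation}
For $i=1$ this is the last hypothesis. If $i<r$, $\gamma\ge1$ and
$R=Q+O(\eps)$, Taylor expansion gives
\[
 T(y_i+\eps^\gamma R)
 =y_{i+1}+\eps^{\gamma-\beta}D\Phi(y_i)R+O(\eps^{2\gamma-\beta})
 =y_{i+1}+\eps^{\gamma-\beta}\bigl(Q+O(\eps)\bigr).
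\]
This proves \eqref{orbit} by induction. The case $i=r$ says that
$P(x)=\eps^{-\alpha}T(\eps^\alpha x)$ satisfies $P^r=Q+O(\eps)$.

The coefficients of $P^r$ are polynomials over $\Lambda$ in the entries of $y_1$.
So $P^r=Q+O(\eps)$ remains true when $y_1$ is replaced, in the definition of $T$,
by a sufficiently long truncation. After this replacement $P$ is defined over
$\Lambda$, and $P^r\spe Q$.
\end{proof}

\subsection*{Proof of (1)}
Take $e=(1,0,\dots,0)$, $\alpha=2r$, $\beta=2m-1$ and
\[
 \Phi(x)=\eps^{r(2m+1)}Q(\eps^{-2r}x)+x_1^{m+1}\cdot(x-e).
\]
The first summand has coefficients in $\eps^rk[\eps]$. The second vanishes at $e$
and has differential $\id$ there. Moreover $\alpha+r\beta=r(2m+1)$, and
\[
 \Phi(\eps^{2r}x)=\eps^{r(2m+1)}Q(x)+O(\eps^{r(2m+2)}).
\]
So Lemma~\ref{repel} applies, with $\deg\Phi=m+2$. (This argument is valid over
finite fields too.)

\subsection*{Proof of (2)}
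By (1) and Lemma~\ref{closure}, $d\le m+2$ in both topologies.

\emph{Lower bound.} Let $Y$ be the Zariski closure, over $\bar k$, of
$\{P^r:P\in\E_{\le m}(\bar k)\}$. It is irreducible, of dimension at most
$\dim\E_{\le m}$. Suppose $d\le m$ in either topology. Then $Y$ contains
$\E_{\le m}(k)$, hence $\E_{\le m}(\bar k)$, and so $Y=\E_{\le m}(\bar k)$. But
$Y$ contains $(x_1^{m^r},\dots,x_n^{m^r})$, and $m^r>m$. Thus $d\ge m+1$.

\emph{Upper bound.} Let $Q\in\E_{\le m}$, and let $q$ be its homogeneous part of
degree $m$. Suppose first that
\begin{equation}\label{eigen}
 q(e)=-e\quad\text{for some }e\in k^n\text{ with }e_1\ne0 .
\end{equation}
Put $\ell(x)=x_1/e_1$ and $L=Dq(e)$. Euler's identity gives $Le=-me$. Define a
homogeneous map of degree $m+1$ by
\[
 \Psi(x)=\ell(x)^m\,(x-Lx)-m\,\ell(x)^{m+1}\,e .
\]
Then $\Psi(e)=(m+1)e-me=e$, and
\[
 D\Psi(e)y=m(m+1)\ell(y)e+(y-Ly)-m(m+1)\ell(y)e=y-Ly .
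\]
Take $\alpha=r$, $\beta=m-1$ and $\Phi(x)=\eps^{rm}Q(\eps^{-r}x)+\Psi(x)$. Modulo
$\eps$ we have $\Phi\equiv q+\Psi$, which vanishes at $e$ and has differential
$\id$ there. Also $\alpha+r\beta=rm$ and
$\Phi(\eps^rx)=\eps^{rm}(Q(x)+\eps^r\Psi(x))$. By Lemmas~\ref{repel}
and~\ref{closure}, $Q$ lies in the closure of $\{P^r:P\in\E_{\le m+1}\}$.

It remains to see that \eqref{eigen} holds on a dense subset of the space $V$ of
homogeneous maps of degree $m$. Consider
\[
 X=\{(q,e)\in V\times\A^n:\ e_1\ne0,\ q(e)=-e\}.
\]
Its equations express the $n$ coefficients of $x_1^m$ in $q$ in terms of $e$ and
the other coefficients. So $X$ is $k$-isomorphic to a dense open subset of an
affine space of dimension $\dim V$. The fibre of $X\to V$ over
$(-x_1^m,\dots,-x_n^m)$ is non-empty and finite, because $m\ge2$. Hence $X\to V$
is a dominant morphism, and the image of $X(k)$ is Zariski dense in $V$. If $k$ is
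algebraically closed, this image contains a non-empty Zariski open set, and so it
is Euclidean dense as well.

\subsection*{Proof of (3)}
We show that $x^3$ is not a limit of maps $P_j\circ P_j$ with $P_j\in\RR[x]$ of
degree at most $4$. Suppose it is. We may assume that the $P_j$ are non-constant.
Write $P_j=A_j\circ R_j$, where $A_j$ has degree $1$, $R_j(0)=0$, and the largest
absolute value of a coefficient of $R_j$ is $1$. After passing to a subsequence,
$R_j$ converges to a non-constant $R$. Put
\[
 U_j=A_j\circ R_j\circ A_j,\qquad\text{so that}\qquad U_j\circ R_j=P_j\circ P_j .
\]
On polynomials of degree at most $4$, the linear maps $U\mapsto U\circ R_j$
converge to an injective linear map. Hence $U_j$ converges to some $U$ with
$U\circ R=x^3$. Thus $(R,U)=\pm(x^3,x)$ or $\pm(x,x^3)$.

The relation $U_j=A_j\circ R_j\circ A_j$ is preserved when $(A_j,R_j,U_j)$ is
replaced by $(A_j^{-1},U_j,R_j)$ or by $(A_j(-x),-R_j(x),U_j(-x))$. We will use
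only this relation and the bound $\deg R_j\le4$. So we may assume $R_j\to x^3$ and
$U_j\to x$.

Write $A_j(x)=b_j+\eta_jx$. Evaluating $U_j$, $U_j'$ and $U_j'''$ at $0$ gives
\[
 b_j+\eta_jR_j(b_j)\to0,\qquad \eta_j^2R_j'(b_j)\to1,\qquad
 \eta_j^4R_j'''(b_j)\to0 .
\]
If $b_j$ were bounded along a subsequence, we would have $R_j'''(b_j)\to6$ and so
$\eta_j\to0$ along it, contradicting the second limit. Hence $|b_j|\to\infty$.

Put $u_j=R_j(b_j)/b_j^3$. The polynomials $xR_j'-4R_j$ have degree at most $3$ and
tend to $-x^3$. Therefore $R_j'(b_j)=b_j^2(4u_j-1+o(1))$. By the second limit this
number is eventually positive, so $u_j\ge1/5$ for large $j$. The first limit gives
$\eta_jb_j^2u_j\to-1$. Consequently
\[
 \eta_j^2R_j'(b_j)=(\eta_jb_j^2u_j)^2\,\frac{4u_j-1+o(1)}{b_j^2u_j^2}\to0,
\]
which contradicts the second limit. \qed

\section{From words to cocycles}\label{sec:cocycle}

Let $F_N$ act on a set $I$ on the left. A \emph{cocycle} with values in a group
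$\Gamma$ is a map $\gamma\colon F_N\times I\to\Gamma$ such that
$\gamma(uu',i)=\gamma(u,u'i)\,\gamma(u',i)$.

\begin{lemma}\label{cocycle}
Let $H\le F_N$ be finitely generated, and let $\varphi\colon H\to\Gamma$ be a
homomorphism. There are an action of $F_N$ on a finite set $I$, a point $0\in I$
fixed by $H$, and a cocycle $\gamma$ such that $\gamma(u,0)=\varphi(u)$ for all
$u\in H$.

Suppose moreover that $J\colon\Gamma\to C$ is a surjective homomorphism and that
$\chi\colon F_N\to C$ is a homomorphism with $J\circ\varphi=\chi|_H$. Then we can
arrange that $J(\gamma(u,i))=\chi(u)$ for all $u\in F_N$ and $i\in I$.
\end{lemma}

\begin{proof}
The first assertion is the case $C=1$ of the second. M.~Hall's theorem
(\cite{Ha}; see also \cite{St}) states that a finitely generated subgroup of $F_N$
is a free factor of a subgroup of finite index. So let $L=H*H'$ have finite index
in $F_N$. Since $H'$ is free and $J$ is onto, $\varphi$ extends to $L$ with
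$J\circ\varphi=\chi|_L$.

Let $I=F_N/L$, and let $0$ be the coset $L$. Choose coset representatives $t_i$
and elements $\kappa_i\in\Gamma$ with $J(\kappa_i)=\chi(t_i)$, taking $t_0=1$ and
$\kappa_0=1$. Then $t_{ui}^{-1}ut_i\in L$, and
\[
 \gamma(u,i)=\kappa_{ui}\;\varphi(t_{ui}^{-1}ut_i)\;\kappa_i^{-1}
\]
has all the required properties.
\end{proof}

\begin{lemma}\label{telescope}
Work in the setting of automorphisms or of birational maps. Let $I,\gamma$ be as
in Lemma~\ref{cocycle}, where $\Gamma$ is a group of such maps over $k$. Suppose
that $c_i$ $(i\in I)$ and $f_1,\dots,f_N$ satisfy $c_0=\id$ and
\begin{equation}\label{generators}
 c_{z_\nu i}^{-1}\,f_\nu\,c_i\spe\gamma(z_\nu,i)\qquad\text{for all }\nu,\ i.
\end{equation}
Then $u(f)\spe\varphi(u)$ for all $u\in H$.
\end{lemma}

\begin{proof}
Consider the set of $u\in F_N$ such that $c_{ui}^{-1}u(f)c_i\spe\gamma(u,i)$ for
all $i$. By the cocycle identity it is closed under products and inverses. It
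contains the generators, so it equals $F_N$. Now take $u\in H$ and $i=0$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $n\ge2$. A \emph{box} is an element of $\Cr_n(K)$ of the form
\[
 c(x)=(\alpha_1x_1+\beta_1,\dots,\alpha_nx_n+\beta_n),\qquad
 \alpha_j\in K^*,\ \beta_j\in K .
\]
For each $j$ it defines a discrete valuation on the one-variable field $K(t)$:
\[
 v_{c,j}(\phi)=v\bigl(\phi(\alpha_jx_j+\beta_j)\bigr).
\]
A finite family of boxes $(c_i)_{i\in I}$ is \emph{separated} if, for each $j$,
the valuations $v_{c_i,j}$ $(i\in I)$ are pairwise distinct. They are then
pairwise inequivalent, since they all take the value $1$ at $\eps$. So the weak
approximation theorem \cite[Theorem 1]{AW} applies: given $j$, elements
$\phi_i\in K(t)$ and an integer $M$, there is $\phi\in K(t)$ with
$v_{c_i,j}(\phi-\phi_i)\ge M$ for all $i$.

\begin{example}\label{sep}
Take finitely many points $q_i\in k^n$ such that, for each $j$, their $j$-th
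coordinates $q_{ij}$ are pairwise distinct. The boxes $q_i+\eps x$, together with
the box $\id$, form a separated family. Indeed, among the $j$-th valuations of
these boxes, only that of $q_i+\eps x$ is positive on $t-q_{ij}$.
\end{example}

\begin{lemma}\label{patch}
Let $(c_i)_{i\in I}$ be separated and let $j\neq l$. For each $i$, let
$u_i\in\Cr_n(K)$ change only the $j$-th coordinate, by
\[
 x_j\mapsto A_ix_j+B_i(x_l),\qquad A_i\in K^*,\ B_i\in K(t).
\]
Then there is $\theta\in\Cr_n(K)$ with $(u_ic_i)^{-1}\theta c_i\spe\id$ for all
$i$.
\end{lemma}

\begin{proof}
Choose $A,B\in K(t)$ with $v_{c_i,l}(A-A_i)\ge M$ and $v_{c_i,l}(B-B_i)\ge M$ for
all $i$. For large $M$ we have $A\ne0$. So the map $\theta$ that replaces $x_j$ by
$A(x_l)x_j+B(x_l)$ and fixes the other coordinates is birational.

Fix $i$. Write $y=c_i(x)$, and let $\alpha$ be the coefficient of $x_j$ in $y_j$.
The map $(u_ic_i)^{-1}\theta c_i$ changes only the $j$-th coordinate, which
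becomes
\[
 x_j+\frac{\bigl(A(y_l)-A_i\bigr)y_j+B(y_l)-B_i(y_l)}{\alpha A_i}.
\]
The fraction has valuation at least $M+\min(0,v(y_j))-v(\alpha A_i)$. For large
$M$ this is positive for all $i$.
\end{proof}

\begin{corollary}\label{move}
If $(c_i)_{i\in I}$ and $(d_i)_{i\in I}$ are separated, there is
$\theta\in\Cr_n(K)$ with $d_i^{-1}\theta c_i\spe\id$ for all $i$.
\end{corollary}

\begin{proof}
For $0\le j\le n$, let $c_i^{(j)}$ be the box whose first $j$ components are those
of $d_i$ and whose other components are those of $c_i$. Each family
$(c_i^{(j)})_{i\in I}$ is separated. For $j\ge1$ we have
$c_i^{(j)}=u_ic_i^{(j-1)}$, where $u_i$ is an affine change of the $j$-th
coordinate alone. Since $n\ge2$, we can choose $l\ne j$ and apply
Lemma~\ref{patch}. This gives $\theta_j$ with
$(c_i^{(j)})^{-1}\theta_jc_i^{(j-1)}\spe\id$ for all $i$. Take
$\theta=\theta_n\cdots\theta_1$.
\end{proof}

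\begin{proposition}\label{wreath}
Let $(c_i)_{i\in I}$ and $(d_i)_{i\in I}$ be separated families, and let
$g_i\in\Cr_n(k)$ $(i\in I)$ be arbitrary. There is $f\in\Cr_n(K)$ such that
\[
 d_i^{-1}fc_i\spe g_i\qquad\text{for all }i\in I.
\]
\end{proposition}

\begin{proof}
Let $W\subseteq\Cr_n(k)^I$ be the set of tuples $(g_i)$ for which such an $f$
exists. Composing $f$ on both sides with maps given by Corollary~\ref{move}, we
see that \emph{$W$ does not depend on the two separated families}. Taking the two
families equal shows that $W$ is a subgroup.

\emph{Step 1: $W$ contains $\GL_n(k)^I$.} The group $\GL_n(k)$ is generated by the
maps that replace one coordinate $x_j$ by $ax_j+bx_l$, where $a\in k^*$, $b\in k$
and $l\ne j$. So it suffices to treat a tuple $(L_i)$ in which one entry is such a
map and the others are $\id$. The maps $u_i=c_iL_ic_i^{-1}$ have the form required
in Lemma~\ref{patch}. The resulting $\theta$ satisfies
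$L_i^{-1}c_i^{-1}\theta c_i\spe\id$, that is, $c_i^{-1}\theta c_i\spe L_i$.

\emph{Step 2: one arbitrary entry.} Fix $i_0\in I$ and $g\in\Cr_n(k)$. Let
$U\subseteq\A^n$ be a dense open set on which $g$ is an open immersion into
$\A^n$. Choose points $q_i\in U(k)$, for $i\ne i_0$, such that for each $j$ the
$q_i$ have pairwise distinct $j$-th coordinates, and so do the $g(q_i)$. This is
possible because $k$ is infinite and the components of $g$ are non-constant. Put
\[
 c'_{i_0}=d'_{i_0}=\id,\qquad
 c'_i(x)=q_i+\eps x,\quad d'_i(x)=g(q_i)+\eps x\quad(i\ne i_0).
\]
By Example~\ref{sep}, both $(c'_i)$ and $(d'_i)$ are separated. Regard $g$ as an
element of $\Cr_n(K)$. Then $(d'_{i_0})^{-1}gc'_{i_0}=g$, and for $i\ne i_0$,
\[
 (d'_i)^{-1}g\,c'_i=\frac{g(q_i+\eps x)-g(q_i)}{\eps}\spe Dg(q_i)\in\GL_n(k).
\]
So $W$ contains a tuple with entry $g$ at $i_0$ and linear entries elsewhere. By
Step~1, it contains the tuple with entry $g$ at $i_0$ and $\id$ elsewhere. Such
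tuples generate $\Cr_n(k)^I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\varphi\colon H\to\Cr_n(k)$ be a homomorphism, and take $I$ and $\gamma$ from
Lemma~\ref{cocycle}. By Example~\ref{sep} there is a separated family
$(c_i)_{i\in I}$ with $c_0=\id$. For each $\nu$, the permuted family
$(c_{z_\nu i})_{i\in I}$ is also separated. Proposition~\ref{wreath} therefore
gives $f_\nu\in\Cr_n(K)$ satisfying \eqref{generators}. By Lemma~\ref{telescope},
$w_j(f)\spe\varphi(w_j)$ for all $j$. By Lemma~\ref{closure}, the tuple
$(\varphi(w_j))_j$ lies in the closure of the image of $\w$.

Conversely, let $Z$ be the set of all such tuples. It contains the image of $\w$.
It is defined by the equations $R(g_1,\dots,g_s)=\id$, where $R\in F_s$ runs over
the relations among $w_1,\dots,w_s$. Each equation defines a closed set. In the
Euclidean topology, this is because $\Cr_n(k)$ is a Hausdorff topological group.
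In the Zariski topology, applying $R$ to $s$ morphisms $A\to\Cr_n$ gives a
morphism $\rho\colon A\to\Cr_n$. The locus $\{a:\rho_a\ne\id\}$ is open, being the
projection of the open subset of $A\times\PP^n$ where $\rho$ is defined and
differs from the identity. So $Z$ is closed, and it is the closure of the image.

If $w_1,\dots,w_s$ is a free basis of $H$, then $Z=\Cr_n(k)^s$. This includes the
case of a single word $w\ne1$, since $F_N$ is torsion-free. Otherwise there is a
relation $R\ne1$. By the case of a single word, $R$ is not identically $\id$ on
$\Cr_n(k)^s$. Hence $Z\ne\Cr_n(k)^s$.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{sec:aut}

Let $n\ge2$. A \emph{shear} is an automorphism that adds to one coordinate a
polynomial in the other coordinates.

\begin{lemma}\label{examples}
The group $S_n$ is normal in $\Aut(\A^n_k)$, and it is the kernel of the
surjection $\Jac\colon\Gamma_n\to k^*$. The group $\Gamma_n$ contains all tame
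automorphisms and all automorphisms that fix a coordinate. Moreover
$\Gamma_2=\Aut(\A^2_k)$ and $S_2=\SAut(\A^2_k)$.
\end{lemma}

\begin{proof}
Conjugates and inverses of fibred automorphisms are fibred. In the definition,
$\Jac g_t$ is a unit of $k[t,x]$, so it equals $\Jac g_0=1$. Hence every element
of $\Gamma_n$ has the form $\delta_\lambda\sigma$ with $\sigma\in S_n$, and
$\lambda$ is its Jacobian. This proves the first sentence.

Shears are fibred, with $h$ an unchanged coordinate. Together with the
$\delta_\lambda$ they generate the tame group. For $n=2$ the tame group is
$\Aut(\A^2_k)$, by the theorem of Jung and van der Kulk \cite{Ju,vdK}.

Finally let $g$ fix $x_n$. After composing with some $\delta_\lambda$, we may
assume $\Jac g=1$. Write $g=(G(x',x_n),x_n)$ with $x'=(x_1,\dots,x_{n-1})$. The
part of $G$ of degree at most $1$ in $x'$ is an affine map of determinant $1$ over
the Euclidean ring $k[x_n]$, so it is a product of shears. After composing with
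its inverse, we may assume that $G-x'$ has order at least $2$ in $x'$. The same
then holds for the inverse of $g$. Now $g_t=(t^{-1}G(tx',x_n),x_n)$ and $h=x_n$
show that $g$ is fibred.
\end{proof}

For $p\in k^n$ put $\tau_p(x)=x+p/\eps$. Let $\mathcal S$ be the group of those
$f\in\Aut(\A^n_\Lambda)$ with $f|_{\eps=a}\in S_n$ for all $a\in k^*$. It contains
the $\tau_p$. For a non-constant polynomial $h$, let $h^+$ denote its homogeneous
part of highest degree. All index sets $I$ below are finite.

\begin{lemma}\label{cutoff}
Let $g$ be fibred, with data $(g_t,h)$. Let $p_i\in k^n$ $(i\in I)$ and
$i_0\in I$ satisfy $h^+(p_i-p_{i_0})\ne0$ for all $i\ne i_0$. Then there is
$f\in\mathcal S$ with
\[
 \tau_{p_{i_0}}^{-1}f\tau_{p_{i_0}}\spe g,\qquad
 \tau_{p_i}^{-1}f\tau_{p_i}\spe\id\quad(i\ne i_0).
\]
\end{lemma}

\begin{proof}
After conjugating by $\tau_{p_{i_0}}$, we may assume $p_{i_0}=0$. Let $M$ exceed
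the degrees in $x$ of $g_t$ and $g_t^{-1}$. Put
\[
 \pi(x)=\prod_{i\ne i_0}\Bigl(1-\frac{\eps^{\deg h}\,h(x)}{h^+(p_i)}\Bigr)^{M},
 \qquad f(x)=g_{\pi(x)}(x).
\]
Since $\pi$ is a polynomial in $\eps$ and $h$, it is invariant under $g_t$ and
$g_t^{-1}$. So $f$ is an automorphism over $k[\eps]$, with inverse
$x\mapsto g^{-1}_{\pi(x)}(x)$. The family $g_{t\pi(x)}(x)$ shows that each
$f|_{\eps=a}$ is fibred, so $f\in\mathcal S$. Since $\pi\equiv1$ modulo $\eps$, we
have $f\spe g$.

Let $i\ne i_0$. Then $\eps^{\deg h}h(x+p_i/\eps)\in h^+(p_i)+\eps k[\eps,x]$, and
so $\pi_i:=\pi(x+p_i/\eps)$ lies in $\eps^Mk[\eps,x]$. Writing
$g_t(x)=x+t\cdot B(t,x)$, we get
\[
 (\tau_{p_i}^{-1}f\tau_{p_i})(x)=x+\pi_i\cdot B(\pi_i,\,x+p_i/\eps).
\]
The last term has coefficients in $\eps k[\eps]$, because $M>\deg_xB$. The same
computation applies to $f^{-1}$.
\end{proof}

\begin{lemma}\label{transitive}
Let $(p_i)_{i\in I}$ and $(q_i)_{i\in I}$ be two families in $k^n$, each
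consisting of distinct points. There is $\theta\in\mathcal S$ with
$\tau_{q_i}^{-1}\theta\tau_{p_i}\spe\id$ for all $i$.
\end{lemma}

\begin{proof}
We first find $\psi\in S_n$ with $\psi(p_i)=q_i$ and $D\psi(p_i)=\id$. Since $k$
is infinite and $S_n$ is normal, we may choose linear coordinates each of which
separates the $p_i$ and separates the $q_i$.

For $j=1,\dots,n$ in turn, we change the $j$-th coordinate of the $i$-th point
from $p_{ij}$ to $q_{ij}$. To do so we use a shear $x_j\mapsto x_j+B(x_l)$ with
$l\ne j$. The current $l$-th coordinates $t_i$ of the points are distinct. So by
Hermite interpolation we can choose $B$ with $B(t_i)=q_{ij}-p_{ij}$ and
$B'(t_i)=0$. Let $\psi$ be the product of these $n$ shears.

Put $\theta(x)=\eps^{-1}\psi(\eps x)$. It lies in $\mathcal S$ because $S_n$ is
normal. The map
\[
 (\tau_{q_i}^{-1}\theta\tau_{p_i})(x)=\eps^{-1}\bigl(\psi(p_i+\eps x)-q_i\bigr)
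\]
has coefficients in $k[\eps]$ and reduces to $\id$. So does its inverse
$\eps^{-1}(\psi^{-1}(q_i+\eps x)-p_i)$.
\end{proof}

\begin{proposition}\label{autmain}
Let $H\le F_N$ be finitely generated. Let $\varphi\colon H\to\Gamma_n$ and
$\chi\colon F_N\to k^*$ be homomorphisms with $\Jac\circ\varphi=\chi|_H$. Then
there are $f_1,\dots,f_N\in\Aut(\A^n_\Lambda)$ such that $u(f)\spe\varphi(u)$ for
all $u\in H$, and $f_\nu|_{\eps=a}\in\delta_{\chi(z_\nu)}S_n$ for all $\nu$ and
all $a\in k^*$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cocycle} with $J=\Jac$. Then
$\gamma(z_\nu,i)=\delta_{\chi(z_\nu)}\sigma_{\nu,i}$ with $\sigma_{\nu,i}\in S_n$.
Write each $\sigma_{\nu,i}$ as a product of fibred automorphisms. Only finitely
many polynomials $h$ occur. Since $k$ is infinite, there are distinct points
$p_i\in k^n$ with $p_0=0$ and $h^+(p_i-p_{i'})\ne0$ for all these $h$ and all
$i\ne i'$. Put $c_i=\tau_{p_i}$.

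Fix $\nu$ and write $\delta=\delta_{\chi(z_\nu)}$. A product of maps from
Lemma~\ref{cutoff} gives $f'\in\mathcal S$ with
$c_i^{-1}f'c_i\spe\sigma_{\nu,i}$ for all $i$. Lemma~\ref{transitive} gives
$\theta\in\mathcal S$ with $c_{z_\nu i}^{-1}\theta\tau_{\delta(p_i)}\spe\id$ for
all $i$. Put $f_\nu=\theta\delta f'$. Its values at $a\in k^*$ lie in
$\delta S_n$. Since $\delta c_i=\tau_{\delta(p_i)}\delta$, we have
\[
 c_{z_\nu i}^{-1}f_\nu c_i
 =\bigl(c_{z_\nu i}^{-1}\theta\tau_{\delta(p_i)}\bigr)\,\delta\,
  \bigl(c_i^{-1}f'c_i\bigr)\spe\delta\sigma_{\nu,i}=\gamma(z_\nu,i).
\]
Lemma~\ref{telescope} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For (1), let $g_1,\dots,g_s\in S_n$. Define $\varphi$ on the free basis by
$\varphi(w_j)=g_j$, and take $\chi=1$.

For (2), let $g\in\Gamma_n$, and define $\varphi$ on $\langle w\rangle$ by
$\varphi(w)=g$. Some letter has non-zero exponent sum $b$ in $w$. Let $\chi$ send
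this letter to a $b$-th root of $\Jac g$, and the other letters to $1$.

In both cases, apply Proposition~\ref{autmain} and Lemma~\ref{closure}.
\end{proof}

\end{document}
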